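\documentclass[journal,12pt,draftclsnofoot,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\allowdisplaybreaks

\newcommand{\dv}{{\mathbf d}}
\newcommand{\Fc}{{\mathcal F}}
\newcommand{\Sc}{{\mathcal S}}
\newcommand{\Vc}{{\mathcal V}}
\newcommand{\Wc}{{\mathcal W}}
\newcommand{\Bsf}{{\mathsf B}}
\newcommand{\Hsf}{{\mathsf H}}
\newcommand{\Lsf}{{\mathsf L}}
\newcommand{\Msf}{{\mathsf M}}
\newcommand{\Nsf}{{\mathsf N}}
\newcommand{\Rsf}{{\mathsf R}}
\newcommand{\Km}{\mathsf{K}_{\mathrm{mbs}}}
\newcommand{\Ks}{\mathsf{K}_{\mathrm{sbs}}}
\newcommand{\Rm}{\Rsf_{\mathrm{mbs}}}
\newcommand{\Rs}{\Rsf_{\mathrm{sbs}}}

\newtheorem{thm}{Theorem}
\newtheorem{rem}{Remark}
\newtheorem{example}{Example}

\begin{document}

\title{A Short Proof of the Fundamental Limits of Cache-aided Fog-RANs with Downlink and Sidelink}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
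The coded caching scheme of Maddah-Ali and Niesen trades cache memory for load on a broadcast link. Wan, Tuninetti, Ji and Caire studied this tradeoff in a Fog Radio Access Network (Fog-RAN), where cache-equipped small cells listen to a macro-cell downlink and also talk to each other over a sidelink. They gave a converse bound and a scheme, and compared the two regime by regime. This paper gives a short, self-contained proof of their characterization. The converse follows from one application of the chain rule to cyclically shifted demands. The coded multicast messages, on either link, are obtained by winding the missing data around a circle. One estimate then replaces the comparison by regimes, and needs no outside lower bound. It also gives more: the scheme is optimal to within a factor of $4$ on the downlink and $8$ on the sidelink, for any numbers of users in the small cells. The original proof gives a factor of $22$ when these numbers are equal, and in general a factor that can grow with the number of small cells.
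\end{abstract}

\section{Introduction}
\label{sec:intro}

A caching system works in two phases. Caches are filled before the demands are known ({\it placement phase}), and whatever is still missing is sent afterwards ({\it delivery phase}). Maddah-Ali and Niesen (MAN)~\cite{MAN} showed that, with a suitable placement, one coded transmission can serve many caches at once. Ji {\it et al.}~\cite{JCM} obtained a similar gain in Device-to-Device (D2D) networks, where the caches themselves transmit.

Wan, Tuninetti, Ji and Caire~\cite{WTJC} combined the two kinds of delivery in one Fog Radio Access Network (Fog-RAN). Their main theorem is a converse bound on the pair of loads~\cite[Theorem~1]{WTJC}. With an achievable region~\cite[Theorem~3]{WTJC} and three gap results~\cite[Theorems~6--8]{WTJC}, it gives an approximate characterization of the memory-load tradeoff.\footnote{All theorem numbers and comparisons refer to the arXiv text of~\cite{WTJC}.} We give simpler proofs of the converse bound and of these companion results.

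\subsection{Brief Description of the Fog-RAN Model}

A Macro-cell Base Station (MBS) holds the library and broadcasts on a {\it downlink}. Some users hear only the MBS. Each of the others is attached to a Small-cell Base Station (SBS), which has a cache and serves its own users for free. The number of users of an SBS is its {\it occupancy number}. After hearing the downlink, the SBSs broadcast to one another on a {\it sidelink}. The question is which pairs of worst-case loads are possible for a given cache size.

\subsection{Related Works}

\paragraph{Converse Bounds}
The proof in~\cite[Appendix~A]{WTJC} is a cut-set argument. For its sum-load bound it separates small and large libraries, and in the second case it sums over all requested sets of a given size and applies Han's inequality. For its weighted bound it sums again, over all assignments of distinct files to the SBS users. The idea of charging a cut only for the D2D messages that enter it comes from Sengupta and Tandon~\cite{ST}.

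The closest earlier argument to ours is that of Wang, Lim and Gastpar~\cite[Appendix]{WLG} for one cache with multiple random requests. They weight each term of a chain rule by the probability that its file is requested. This is also the standard proof of Shearer's lemma~\cite{Rad}, and cyclic windows have been used in place of all subsets in~\cite{JML}. We use this device and claim no novelty for it.

\paragraph{Delivery with Unequal Demands}
Downlink delivery to shared caches is due to Parrinello {\it et al.}~\cite{PUE}. The inter-file coded placement used below is that of~\cite{WTJC}, where the sidelink is handled by forming groups of users, moving users between groups, and coding for two kinds of groups. Unequal exchanges also occur in coded distributed computing~\cite{KWA,WW}. In particular, the three-node case of our load~\eqref{eq:T} appears in~\cite[Lemma~1]{KWA}. The rule by which we reach it is McNaughton's wrap-around rule for preemptive scheduling~\cite{McN}.

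\paragraph{Order Optimality}
For the MAN problem, gaps of $4.7$, $4$ and about $2$ were proved in~\cite{WLG}, \cite{GR} and~\cite{YMA}, respectively. For equal numbers of requests per cache, a gap of $11$ was proved in~\cite{ST} by treating several memory regimes. The gap results of~\cite[Appendices~B--D]{WTJC} are proved by listing the corner points of the converse region in each regime and approaching them one at a time. The factor $22$ for equal occupancy numbers rests in addition on the analysis of~\cite{ST}. For unequal occupancy numbers, the optimality results in~\cite{PUE,PBE} restrict the placement to be uncoded.

\subsection{Contributions}

\paragraph{{\bf Converse}}
We prove~\cite[Theorem~1]{WTJC} in full. One list of at most $\Nsf$ demand vectors, where $\Nsf$ is the number of files, serves every cut and every library size. The three nontrivial bounds are then read off one inequality, and no subset entropy inequality is invoked.

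\paragraph{{\bf Achievability}}
We prove~\cite[Theorem~3]{WTJC} without grouping the users. The downlink and sidelink multicast messages come from the same construction, with two values of one parameter.

\paragraph{{\bf Optimality}}
One argument gives~\cite[Theorems~6--8]{WTJC}. It uses neither corner points nor the lower bound of~\cite{ST}. It also lowers the factor $22$ to $8$ and removes the assumption of equal occupancy numbers.

The only outside facts used are the basic properties of entropy, Fano's inequality and the Vandermonde determinant. We do not treat the extensions in~\cite[Sections~V and~VI]{WTJC} to asymmetric subpacketization and random topologies.

\subsection{Paper Organization}
Section~\ref{sec:model} gives the model. Section~\ref{sec:converse} states the converse bound. Section~\ref{sec:scheme} states the achievability and optimality results and describes the scheme. Section~\ref{sec:conclusion} concludes. The converse and the gap are proved in the two Appendices.

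\subsection{Notation Convention}
We write $[a:b]:=\{a,\ldots,b\}$, $[b]:=[1:b]$ and $[z]^+:=\max\{z,0\}$. Sans-serif letters are system parameters, so $\Hsf$ is a number and $H(\cdot)$ is entropy. The elements of a set $\Sc$ of integers are $v_1(\Sc)<v_2(\Sc)<\cdots$, and we drop $\Sc$ when it is clear.

\section{System Model}
\label{sec:model}

The model is that of~\cite[Section~II]{WTJC}. The MBS has $\Nsf$ independent files $F_1,\ldots,F_\Nsf$, each of $\Bsf$ uniform bits. {\it All entropies, mutual informations and loads are divided by $\Bsf$.} There are $\Km$ MBS users, and $\Hsf$ SBSs with occupancy numbers $\Lsf_1\geq\cdots\geq\Lsf_\Hsf\geq1$. Put $\Lsf_\Sc:=\sum_{h\in\Sc}\Lsf_h$ and $\Ks:=\Lsf_{[\Hsf]}$.

{\it Placement Phase.}
SBS $h$ stores a function $Z_h$ of the library with $H(Z_h)\leq\Msf$. This function may depend on all the parameters, but not on the demands. Put $Z_\Sc:=(Z_h:h\in\Sc)$.

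{\it Delivery Phase.}
Every user requests one file, and the demand vector $\dv$ becomes known to all nodes. The MBS broadcasts a function $X_0$ of the library. Then SBS $h$ broadcasts to the other SBSs a function $X_h$ of $(Z_h,X_0)$. The MBS users decode their files from $X_0$. SBS $h$ decodes the files of its users from $(Z_h,X_0,X_1,\ldots,X_\Hsf)$.

{\it Objective.}
A scheme has loads $(\Rm,\Rs)$ if $H(X_0)\leq\Rm$ and $\sum_{h\in[\Hsf]}H(X_h)\leq\Rs$ for every $\dv$. The pair is achievable if there are such schemes whose error probability vanishes as $\Bsf\to\infty$. Limits of achievable points are counted as achievable. So are convex combinations of achievable triples $(\Msf,\Rm,\Rs)$, since different schemes can be run on different parts of the files ({\it memory-sharing}).

When $\Nsf>\Km$ we use the abbreviations
\begin{align}
n:=\Nsf-\Km,\qquad \mu:=\frac{\Msf}{n},\qquad m:=\min\{\Ks,n\},\qquad \Lsf'_h:=\min\{\Lsf_h,n\}.
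\end{align}

\section{Converse Bound}
\label{sec:converse}

\subsection{Main Result and Discussion}

\begin{thm}[{\cite[Theorem~1]{WTJC}}]
\label{thm:converse}
Every achievable pair $(\Rm,\Rs)$ satisfies, for all $s\in[\Hsf]$,
\begin{subequations}
\label{eq:conv}
\begin{align}
\Rm&\geq\min\{\Nsf,\Km\},\qquad \Rs\geq0,\label{eq:ca}\\
\Rm+\Rs&\geq\Km+\min\{\Lsf_{[s]},n\}\,[1-s\mu]^+ &&\text{if }\Nsf>\Km,\label{eq:cb}\\
\Rm+\Big(1-\frac{s}{\Hsf}\Big)\Rs&\geq\Km+\frac{s}{\Hsf}\Ks\,[1-s\mu]^+ &&\text{if }\Nsf\geq\Km+\Ks,\label{eq:cc}\\
\Rm&\geq\Km+m\,[1-\Hsf\mu]^+ &&\text{if }\Nsf>\Km.\label{eq:cd}
\end{align}
\end{subequations}
\end{thm}

The proof is in Appendix~\ref{app:converse}. Its idea is as follows. Set aside $\Km$ files for the MBS users and reveal the other $n$ files one after another to a set $\Sc$ of SBSs. The price of a file is the uncertainty left in it when its turn comes. The prices do not depend on the demands, and they add up to at least $n-|\Sc|\Msf$. The messages that enter $\Sc$ must pay the price of every file requested in $\Sc$. If the demands are rotated through the $n$ files, every file is requested equally often, so only the sum of the prices matters.

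The cuts $\Sc=[s]$ and $\Sc=[\Hsf]$ give~\eqref{eq:cb} and~\eqref{eq:cd}, and the average over the cuts of size $s$ gives~\eqref{eq:cc}.

\section{Achievable Scheme and Order Optimality}
\label{sec:scheme}

\subsection{Main Results and Discussion}

If $\Nsf\leq\Km$, broadcasting the library meets~\eqref{eq:ca}. Assume from now on that $\Nsf>\Km$, and define
\begin{align}
\alpha_t&:=\min\Bigg\{m\,\frac{\Hsf-t}{\Hsf},\ \frac{1}{\binom{\Hsf}{t}}\sum_{|\Sc|=t+1}\Lsf'_{v_1}\Bigg\}, && t\in[0:\Hsf],\label{eq:alpha}\\
\beta_t&:=\min\Bigg\{m\,\frac{\Hsf-t}{\Hsf-1},\ \frac{1}{\binom{\Hsf}{t}}\sum_{|\Sc|=t+1}\Big(\Lsf'_{v_1}+\frac1t\big[\Lsf'_{v_{t+1}}-\Lsf'_{v_1}+\Lsf'_{v_t}\big]^+\Big)\Bigg\}, && t\in[\Hsf-1],\label{eq:beta}
\end{align}
and $\beta_\Hsf:=0$. The sums run over subsets $\Sc$ of $[\Hsf]$. Since $\binom{\Hsf-r}{t}$ of these have least element $r$, the sum in~\eqref{eq:alpha} equals $\sum_{r\in[\Hsf-t]}\Lsf'_r\binom{\Hsf-r}{t}$, which is the form used in~\cite{WTJC}.

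\begin{thm}[{\cite[Theorem~3]{WTJC}}]
\label{thm:ach}
The following triples $(\Msf,\Rm,\Rs)$ and their convex combinations are achievable:
\begin{align}
P_t:=\Big(\frac{tn}{\Hsf},\ \Km+\alpha_t,\ 0\Big),\ \ t\in[0:\Hsf],\qquad
Q_t:=\Big(\frac{tn}{\Hsf},\ \Km,\ \beta_t\Big),\ \ t\in[\Hsf].
\end{align}
\end{thm}

The proof is in Sections~\ref{sub:placement}--\ref{sub:circle}. If $\Msf\geq n$, the point $P_\Hsf$ meets~\eqref{eq:ca}. If $\Hsf=1$, memory-sharing between $P_0$ and $P_1$ meets~\eqref{eq:cd}. With the case $\Nsf\leq\Km$, these are the exact results of~\cite[Theorems~2, 4 and~5]{WTJC}. The next theorem covers all other parameters. It is proved in Appendix~\ref{app:gap}.

\begin{thm}[Order optimality]
\label{thm:gap}
Let $\Hsf\geq2$ and $0\leq\Msf<n$, and put $g:=\min\{\Hsf,n/\Msf\}$, with $g=\Hsf$ if $\Msf=0$. For every pair $(\Rm^\star,\Rs^\star)$ that satisfies~\eqref{eq:conv}, some convex combination of the points in Theorem~\ref{thm:ach} has memory $\Msf$ and loads
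\begin{align}
\Rm\leq\Km+c\,(\Rm^\star-\Km),\qquad \Rs\leq\rho\,c\,\Rs^\star,
\label{eq:gap}
\end{align}
where $c=\min\{g,4\}$ and $\rho=2$. If $n\leq\Lsf_1$, this also holds with $c=1$ and $\rho=\Hsf/(\Hsf-1)$.
\end{thm}

The last sentence is~\cite[Theorem~6]{WTJC}. Since $c\geq1$, both loads in~\eqref{eq:gap} are within a factor $\min\{2g,8\}$ of $(\Rm^\star,\Rs^\star)$. This contains the factor $2g$ of~\cite[Theorem~7]{WTJC}, and the factor $22$ that~\cite[Theorem~8]{WTJC} gives for $\Lsf_1=\cdots=\Lsf_\Hsf$.

\subsection{Cache Placement and First Delivery Step}
\label{sub:placement}

Regard the files as strings over a field of size $2^b\geq\max\{\Nsf,2^\Hsf\}$, and take $\Bsf$ so that all the splittings below are exact. Given $p\leq2^b$ packets $U_1,\ldots,U_p$ of equal length, fix distinct field elements $\gamma_1,\ldots,\gamma_p$. By {\it $a$ checks} of the packets we mean $\sum_i\gamma_i^kU_i$ for $k\in[0:a-1]$. A square Vandermonde matrix on distinct elements is invertible, so a node that lacks at most $a$ of the packets recovers them from $a$ checks.

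\paragraph*{Placement Phase}
Fix $t\in[0:\Hsf]$. Split each $F_i$ into equal subfiles $F_{i,\Wc}$, indexed by the sets $\Wc\subseteq[\Hsf]$ of size $t$. Every SBS in $\Wc$ stores $n$ checks of $F_{1,\Wc},\ldots,F_{\Nsf,\Wc}$. An SBS lies in a fraction $t/\Hsf$ of the sets $\Wc$, so $\Msf=tn/\Hsf$.

\paragraph*{Delivery Phase, Step 1}
The MBS broadcasts $\Km$ distinct files, among them all those requested by its own users. Only $n$ files are not sent, so every SBS in $\Wc$ now recovers $F_{i,\Wc}$ for all $i$. Call a file {\it outstanding} if it is requested and was not sent. There are at most $m$ outstanding files, and at most $\Lsf'_h$ of them are requested at SBS $h$.

If $t=\Hsf$, the delivery is over. Otherwise Step 2 uses one of two approaches, which give the two terms of the minima in~\eqref{eq:alpha} and~\eqref{eq:beta}. The sidelink is used only when $t\geq1$.

\subsection{Step 2, Approach 1: One File at a Time}
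\label{sub:file}

Do the following for each outstanding file.

\paragraph*{Downlink}
Each SBS lacks $\binom{\Hsf-1}{t}$ subfiles. The MBS sends that many checks of the subfiles, at load $(\Hsf-t)/\Hsf$.

\paragraph*{Sidelink}
Split the subfile with index $\Wc$ into $t$ equal pieces, labelled by the members of $\Wc$. SBS $h$ knows all the pieces labelled $h$, and any other SBS lacks $\binom{\Hsf-2}{t-1}$ of them. SBS $h$ sends that many checks of these pieces. The load is $\Hsf\binom{\Hsf-2}{t-1}/\big(t\binom{\Hsf}{t}\big)=(\Hsf-t)/(\Hsf-1)$.

\subsection{Step 2, Approach 2: Winding Around a Circle}
\label{sub:circle}

Do the following for each set $\Sc$ of $t+1$ SBSs, measuring lengths in subfiles. For $h\in\Sc$, concatenate the subfiles $F_{i,\Sc\setminus\{h\}}$ of the outstanding files requested at $h$, and pad with zeros to get a string $V_h$ of length $\Lsf'_h$. Every other member of $\Sc$ knows $V_h$. As $\Sc$ varies, the strings $V_h$ contain everything that SBS $h$ still needs.

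Take a circle of length $T\geq\Lsf'_{v_1}=\max_{h\in\Sc}\Lsf'_h$. Write the strings $V_h$, $h\in\Sc$, one after another around the circle, and transmit at each position the sum of the symbols written there. No string passes a position twice, so SBS $h$ can subtract the other strings and read $V_h$. The load is $T/\binom{\Hsf}{t}$.

\paragraph*{Downlink}
The MBS transmits, with $T=\Lsf'_{v_1}$.

\paragraph*{Sidelink}
Take
\begin{align}
T=\max\Big\{\Lsf'_{v_1},\ \frac1t\sum_{h\in\Sc}\Lsf'_h\Big\}.
\label{eq:T}
\end{align}
The strings now make at most $t$ turns, so each position is missed by one of the $t+1$ strings, say $V_h$. SBS $h$ knows all the symbols at that position and transmits their sum. Finally, $\sum_{h\in\Sc}\Lsf'_h\leq(t-1)\Lsf'_{v_1}+\Lsf'_{v_t}+\Lsf'_{v_{t+1}}$, so $T$ is at most the summand in~\eqref{eq:beta}. This proves Theorem~\ref{thm:ach}.

\begin{example}
\rm
Let $t=3$ and $\Sc=[4]$, with $V_1=(a_1,a_2,a_3)$, $V_2=(b_1,b_2)$, $V_3=(c_1,c_2)$ and $V_4=(d_1,d_2)$. Then $T=3$, and the three turns are $(a_1,a_2,a_3)$, $(b_1,b_2,c_1)$ and $(c_2,d_1,d_2)$. SBS $4$ sends $a_1+b_1+c_2$, SBS $3$ sends $a_2+b_2+d_1$, and SBS $2$ sends $a_3+c_1+d_2$. The summand in~\eqref{eq:beta} is $10/3$, so the circle can do strictly better than Theorem~\ref{thm:ach} requires.\hfill$\square$
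\end{example}

\section{Conclusions}
\label{sec:conclusion}

We reproved the converse bound, the symmetric achievable region and the order optimality results of~\cite{WTJC} by three short arguments: rotating the demands, winding the missing data around a circle, and comparing the load with one well-chosen cut. The last of these shows that the converse bound of~\cite{WTJC} already determines the tradeoff to within a factor of $8$ for every topology, with no restriction on the placement.

\appendices

\section{Proof of Theorem~\ref{thm:converse}}
\label{app:converse}

Fix a scheme with error probability $P_e$ and put $\varepsilon:=P_e+1/\Bsf$. By Fano's inequality, a file has conditional entropy at most $\varepsilon$ given the data from which it is decoded.

The MBS users may request $\min\{\Nsf,\Km\}$ distinct files, all decoded from $X_0$. This gives~\eqref{eq:ca}. It therefore suffices to prove the other bounds for $n\geq1$ and without the $[\cdot]^+$.

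\paragraph{Demands}
Number the SBS users $1,\ldots,\Ks$, starting with those of SBS $1$, then those of SBS $2$, and so on. For $j\in[n]$, let $\dv_j$ be the demand vector in which the MBS users request the $\Km$ files $\Fc_0:=(F_{n+1},\ldots,F_\Nsf)$, and SBS user $k$ requests the file whose index in $[n]$ is $k+j$ modulo $n$. Let $r_h$ be the average of $H(X_h)$ over these $n$ demand vectors. Then $\sum_{h\in[\Hsf]} r_h\leq\Rs$.

Fix $\Sc\subseteq[\Hsf]$, and let $\Vc_j\subseteq[n]$ index the files requested in $\Sc$ under $\dv_j$. The $\Vc_j$ are the $n$ cyclic shifts of one set. So they have a common size $\ell_\Sc$, and each $i\in[n]$ lies in exactly $\ell_\Sc$ of them.

\paragraph{One inequality}
Put $F_{<i}:=(F_1,\ldots,F_{i-1})$ and $a_i:=H(F_i|\Fc_0,Z_\Sc,F_{<i})$. By the chain rule,
\begin{align}
\sum_{i\in[n]}a_i=H(F_1,\ldots,F_n|\Fc_0,Z_\Sc)\geq n-|\Sc|\Msf.
\label{eq:prices}
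\end{align}
Under $\dv_j$, let $Y$ consist of $X_0$ and the $X_h$ with $h\notin\Sc$. The remaining messages are functions of $(X_0,Z_\Sc)$. Hence $\Fc_0$ is decoded from $Y$, and each $F_i$ with $i\in\Vc_j$ is decoded from $(Y,Z_\Sc)$. Therefore
\begin{subequations}
\begin{align}
H(Y)&\geq I(Y;\Fc_0)+H(Y|\Fc_0,Z_\Sc)\\
&\geq I(Y;\Fc_0)+\sum_{i\in[n]}I(Y;F_i|\Fc_0,Z_\Sc,F_{<i})\label{eq:chain}\\
&\geq\Km+\sum_{i\in\Vc_j}a_i-\Nsf\varepsilon,\label{eq:fano}
\end{align}
\end{subequations}
where~\eqref{eq:chain} is the chain rule, and~\eqref{eq:fano} drops the terms with $i\notin\Vc_j$ and applies Fano's inequality to the others. Averaging over $j$ and using~\eqref{eq:prices},
\begin{align}
\Rm+\sum_{h\notin\Sc}r_h\ \geq\ \Km+\ell_\Sc\,(1-|\Sc|\mu)-\Nsf\varepsilon.
\label{eq:master}
\end{align}

\paragraph{The three bounds}
The users of $\Sc=[s]$ are numbered consecutively, so $\ell_{[s]}=\min\{\Lsf_{[s]},n\}$, and~\eqref{eq:master} gives~\eqref{eq:cb}. For $\Sc=[\Hsf]$ the sum on the left is empty, which gives~\eqref{eq:cd}. If $n\geq\Ks$, then $\ell_\Sc=\Lsf_\Sc$ for every $\Sc$. Each SBS lies in a fraction $s/\Hsf$ of the sets of size $s$, so averaging~\eqref{eq:master} over these sets gives~\eqref{eq:cc}. In each case the term $\Nsf\varepsilon$ vanishes as $\Bsf\to\infty$.\hfill$\blacksquare$

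\section{Proof of Theorem~\ref{thm:gap}}
\label{app:gap}

Put $x:=\Rm^\star-\Km\geq0$ and $y:=\Rs^\star\geq0$, and note that $g>1$. Let $t$ be random, with values in $\{\lfloor\Hsf\mu\rfloor,\lfloor\Hsf\mu\rfloor+1\}$ and mean $\Hsf\mu$. The corresponding convex combination of the points $P_t$ is $(\Msf,\Km+\alpha,0)$, where $\alpha:=\mathbb E[\alpha_t]$. We bound $\alpha$ and then move part of it to the sidelink.

\paragraph{We have $\alpha\leq c(x+y)$}
Let $s$ be an integer with $1\leq s\leq g$. The occupancy numbers are nonincreasing, so for every nonempty $\Sc$,
\[
\Lsf'_{v_1(\Sc)}\leq\Lsf_s+\sum_{h\in\Sc\cap[s]}(\Lsf_h-\Lsf_s).
\]
Sum this over the $\binom{\Hsf}{t+1}$ sets of size $t+1$, of which $\binom{\Hsf-1}{t}$ contain a given $h$. By~\eqref{eq:alpha},
\begin{align}
\alpha_t\leq\Big(1-\frac t\Hsf\Big)\Big(\frac{\Hsf}{t+1}\Lsf_s+\Lsf_{[s]}-s\Lsf_s\Big)\leq\Big(1-\frac t\Hsf\Big)\frac gs\,\Lsf_{[s]}.
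\end{align}
The last step uses $\Hsf/(t+1)\leq g$, which holds since $t+1\geq\max\{1,\Hsf\mu\}$, and $\Lsf_s\leq\Lsf_{[s]}/s$. The first term of~\eqref{eq:alpha} also gives $\alpha_t\leq(1-t/\Hsf)n$. Taking expectations,
\begin{align}
\alpha\leq\frac gs\,(1-\mu)\min\{\Lsf_{[s]},n\}.
\end{align}
Now $(g-1)(1-s\mu)-(g-s)(1-\mu)=(s-1)(1-g\mu)\geq0$. So~\eqref{eq:cb} yields
\begin{align}
s(g-s)\,\alpha\leq g(g-1)(x+y).
\label{eq:key}
\end{align}
The choice $s=1$ gives $\alpha\leq g(x+y)$. If $s$ is an integer nearest to $g/2$, then $1\leq s\leq g$ and $s(g-s)\geq(g^2-1)/4\geq g(g-1)/4$, which gives $\alpha\leq4(x+y)$. If $n\leq\Lsf_1$, then~\eqref{eq:cb} with $s=1$ directly gives $\alpha\leq n(1-\mu)\leq x+y$.

\paragraph{We have $\beta_t\leq\rho\,\alpha_t$ for $t\geq1$}
Both sides vanish for $t=\Hsf$, so let $t<\Hsf$. The first terms of~\eqref{eq:beta} and~\eqref{eq:alpha} have ratio $\Hsf/(\Hsf-1)\leq2$. The second terms have ratio at most $2$, because the bracket in~\eqref{eq:beta} is at most $\Lsf'_{v_1}$. If $n\leq\Lsf_1$, the sets that contain SBS $1$ already contribute $n(\Hsf-t)/\Hsf$ to the second term of~\eqref{eq:alpha}. Then $\alpha_t$ equals its first term, and $\rho=\Hsf/(\Hsf-1)$ suffices.

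\paragraph{Splitting the load}
By~\eqref{eq:cd}, the part of $\alpha$ that comes from $t=0$ is
\[
\Pr[t=0]\,\alpha_0\leq[1-\Hsf\mu]^+\,m\leq x\leq cx.
\]
Any amount of the rest can be moved to the sidelink by shifting weight from $P_t$ to $Q_t$. This leaves the memory unchanged, and each unit moved costs at most $\rho$ units of sidelink load. Move the amount $[\alpha-cx]^+$, which is at most $cy$. The downlink load is then at most $\Km+cx$ and the sidelink load is at most $\rho cy$, which is~\eqref{eq:gap}.\hfill$\blacksquare$

\end{document}
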